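\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ddbar}{\partial\overline{\partial}}

\newtheorem{mtheorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\numberwithin{equation}{section}

\title[A Short Proof of Local Regularity for HCMA Equations]
{A Short Proof of Local Regularity for Homogeneous Complex
Monge--Amp\`ere Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a K\"ahler manifold and $D$ the unit disc. Yao proved that the
Perron solution of the homogeneous complex Monge--Amp\`ere equation on
$X\times D$ is smooth over regions of $X$ where the boundary data are small
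and a barrier condition holds. That proof uses BMO estimates and a
Nash--Moser--Zehnder iteration. We prove the full theorem with the ordinary
implicit function theorem in $W^{1,2}(\partial D)$ and the maximum principle.
The argument also removes the loss of derivatives from the local H\"older
estimate.
\end{abstract}

\maketitle

\section{Introduction}

Geodesics in the space of K\"ahler potentials, in the geometry of Mabuchi
\cite{Mabuchi}, Semmes \cite{Semmes} and Donaldson \cite{Don99}, solve a
homogeneous complex Monge--Amp\`ere (HCMA) equation on the product of a
K\"ahler manifold $X$ with an annulus. For compact $X$ these solutions are
$C^{1,1}$ \cite{Chen,CTW}, and in general they are no better \cite{LV,DL}.

Over a disc there is a perturbation theory. Donaldson \cite{Don02} studied
the persistence of smooth nondegenerate solutions by deforming the holomorphic
discs along which they are harmonic, and Chen, Feldman and Hu \cite{CFH}
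developed a quantitative version. In these works the perturbation is small on
all of $X$. Yao \cite{Yao25,Yao26} showed that, under a barrier condition,
smallness over one region of $X$ gives smoothness over a smaller region. The
purpose of this paper is to give a short proof of that result, in the form
\cite[Theorem~1]{Yao26}.

\subsection{Setup and Main Theorem}

Let $(X,\omega)$ be a K\"ahler manifold of dimension $n$, let $D\subset\CC$ be
the open unit disc, and let $\Omega$ be the pullback of $\omega$ to
$X\times D$. Given $\Psi\in C^\infty(X\times\partial D,\RR)$, the Dirichlet
problem is
\[
 (\Omega+i\ddbar\Phi)^{n+1}=0,\qquad \Omega+i\ddbar\Phi\ge0,\qquad
 \Phi|_{X\times\partial D}=\Psi .
\]
Write $\B_{\Omega,\Psi}$ for the set of bounded $\Omega$-plurisubharmonic
($\Omega$-psh) functions on $X\times D$ whose upper limit at each point of
$X\times\partial D$ is at most $\Psi$. Throughout, $\Phi$ is the Perron
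envelope, and it is assumed to be bounded:
\begin{equation}\label{eq:perron}
 \Phi=\sup\{u:u\in\B_{\Omega,\Psi}\},\qquad |\Phi|\le M\ \text{ on }X\times D.
\end{equation}

Fix an integer $k\ge1$, exponents $0<\beta<\alpha<1$, and open sets
$V\Subset U\subset X$. Suppose that each $x\in V$ is the centre of a
holomorphic chart which identifies neighbourhoods $V_x\Subset U_x\subset U$
with balls $B_{r_x}\Subset B_{R_x}\subset\CC^n$, and in which
$\omega=i\ddbar\rho_x$. We require
\begin{equation}\label{eq:charts}
 R_x-r_x\ge R_0,\qquad \nabla^2\rho_x\ge\lambda I,\qquad
 \|\nabla^2\rho_x\|_{C^{k+2,\alpha}(B_{R_x})}\le K,
\end{equation}
where $\nabla^2$ is the real Euclidean Hessian and $R_0,\lambda,K>0$ do not
depend on $x$. The barrier condition is
\begin{equation}\label{eq:threshold}
 \lambda R_0^2\ge16M .
\end{equation}
As in \cite[Section~2]{Yao26}, H\"older norms over $U$ and $V$ are suprema of
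Euclidean norms in a fixed atlas of such charts. Constants may depend on the
\emph{chart bounds}, meaning the uniform bounds for the changes of coordinates.

\begin{mtheorem}[Yao]\label{thm:main}
Assume \eqref{eq:perron}, \eqref{eq:charts} and \eqref{eq:threshold}. There is
$\varepsilon>0$, depending only on $n,k,\lambda,R_0,K$ and the chart bounds,
with the following property. If
$\|\Psi\|_{C^{k+3,\alpha}(U\times\partial D)}\le\varepsilon$, then
$\Phi\in C^\infty(V\times D)$ and
\begin{equation}\label{eq:main}
 \|\Phi\|_{C^{k,\beta}(V\times D)}\le
 C\|\Psi\|_{C^{k+1,\alpha}(U\times\partial D)},
\end{equation}
with $C$ independent of $\Phi$ and $\Psi$.
\end{mtheorem}

The statement in \cite{Yao26} also assumes that $X$ is complete, that each
$\Psi(\cdot,\tau)$ is a K\"ahler potential, and that $\Phi$ is a continuous
weak solution. We shall not need these assumptions. We deduce
Theorem~\ref{thm:main} from the following result on a single ball, in which
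the estimate has the same norm on both sides.

\begin{mtheorem}\label{thm:ball}
Assume \eqref{eq:perron} and \eqref{eq:threshold}. Let $B=B_{R_0}$ be a
holomorphic coordinate ball in $X$ on which $\omega=i\ddbar\rho$, with
\begin{equation}\label{eq:rho}
 \nabla^2\rho\ge\lambda I,\qquad \|\nabla^2\rho\|_{C^{k+1}(B)}\le K .
\end{equation}
There are $\varepsilon,r>0$ depending only on $n,k,\lambda,R_0,K$, and $C$
depending also on $\alpha$, such that if
$\|\Psi\|_{C^{k+3}(B\times\partial D)}\le\varepsilon$, then $\Phi$ extends
smoothly to $B_r\times\overline D$ and
\[
 \|\Phi\|_{C^{k,\alpha}(B_r\times D)}\le
 C\|\Psi\|_{C^{k,\alpha}(B\times\partial D)} .
\]
\end{mtheorem}

\subsection{Strategy of the Proof}

Like Yao, we compute $\Phi$ along a family of holomorphic discs. In
\cite{Yao25,Yao26} the unknown is the whole family, measured in a H\"older
norm in the disc variable and the parameter jointly. The Hilbert transform is
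unbounded in that norm \cite[Remark~4.2]{Yao26}, and \cite{Yao25} reports a
gap at this point in the earlier treatments. This is the reason for the BMO
estimates and the Nash--Moser--Zehnder iteration in
\cite[Sections~4--5]{Yao26}. We avoid both, in three steps.

\smallskip\noindent\textit{Step 1. One disc at a time.}
We solve for a single disc in $W^{1,2}(\partial D)$. The parameters are its
centre, the size $t$ of the boundary data, and an angle through which the data
are rotated. The linearized operator is multiplication by a constant positive
matrix, so the implicit function theorem gives a solution that is smooth in
the parameters. Rotating the data rotates the disc. Hence smoothness in the
parameters already includes smoothness in the disc variable, together with all
mixed derivatives.

Solving for discs in a function space on the circle goes back to Bishop
\cite{Bishop} and Hill--Taiani \cite{HT}, and for the present equation to
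Donaldson \cite{Don02}. Obtaining regularity by turning a symmetry into a
parameter is Angenent's device from parabolic equations \cite{Angenent}.

\smallskip\noindent\textit{Step 2. One barrier for each disc.}
A pluriharmonic function that is affine in the space variable, truncated at
$-M$, determines $\Phi$ along a given disc. This barrier is Yao's
\cite[Lemmas~6.1--6.2]{Yao26}. For convex data on $\CC^n$, the same duality
between discs and affine minorants appears in work of Berndtsson,
Cordero-Erausquin, Klartag and Rubinstein \cite{BCKR}. We compare each barrier
directly with $\Phi$, so neither discs nor subsolutions have to be patched
between charts.

\smallskip\noindent\textit{Step 3. Integration in $t$.}
Differentiating in $t$ expresses $\Phi$ as an average of harmonic extensions
of $\Psi$ along discs; see \eqref{eq:formula}. Once the discs are given, this
expression is linear in $\Psi$. A crude bound on the discs therefore suffices,
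and the delicate estimate for their displacement in \cite[Theorem~2]{Yao26} is
neither needed nor reproved. An integration method is used for a similar
purpose, on compact manifolds, in \cite[Section~2]{CFH}.

\smallskip
Section~\ref{sec:norms} fixes notation and proves three standard lemmas.
Sections~\ref{sec:discs}, \ref{sec:barrier} and \ref{sec:proof} carry out the
three steps. Apart from textbook calculus and potential theory, the only result
we quote is the classical estimate \eqref{eq:classical} for the Poisson
integral.

\section{Notations and Norms}\label{sec:norms}

We abbreviate the $C^k(A)$ and $C^{k,\alpha}(A)$ norms to $\|\cdot\|_{k;A}$ and
$\|\cdot\|_{k,\alpha;A}$. On $\partial D$ we differentiate in $\theta$, where
$\tau=e^{i\theta}$. Real derivatives are denoted by $\nabla$. We put
$\partial_zF=(\partial F/\partial z_j)_j$,
$\partial_{\bar z}F=(\partial F/\partial\bar z_j)_j$ and
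$\xi\cdot v=\sum\xi_jv_j$, so the derivative of a real function $F$ in the
direction $v\in\CC^n$ is $2\re(\partial_zF\cdot v)$. If $G$ is a map between
products of a ball with $D$ or $\partial D$, the chain rule gives
\begin{equation}\label{eq:chain}
 \|v\circ G\|_{k,\alpha}\le C\|v\|_{k,\alpha},
\end{equation}
where $C$ depends only on $n$, $k$ and a bound for $\|G\|_{k+1}$.

The first lemma is the implicit function theorem with its constants recorded.
Products of Banach spaces carry the maximum norm.

\begin{lem}\label{lem:ift}
Let $Y,Z$ be real Banach spaces and $m\ge2$. Let $T$ be a smooth map from the
ball $\{\|(g,p)\|<b\}\subset Y\times Z$ to $Y$, with $T(0,0)=0$ and
$A=\nabla_gT(0,0)$ invertible. Suppose that $A^{-1}$ and the derivatives of
$T$ of orders $1,\dots,m$ have norm at most $\Lambda$, where $\Lambda\ge1$.
Then there are $\delta,\eta\in(0,b)$ and $C$, depending only on $b,m,\Lambda$,
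such that for $\|p\|<\delta$ the equation $T(g,p)=0$ has exactly one solution
with $\|g\|\le\eta$. This solution is smooth in $p$, and its derivatives up to
order $m$ are bounded by $C$.
\end{lem}

\begin{proof}
Take $\eta=\min\{b/2,1/(2\Lambda^2)\}$ and $\delta=\eta/(2\Lambda^2)$. For
$\|g\|\le\eta$ and $\|p\|<\delta$ we have
$\|I-A^{-1}\nabla_gT(g,p)\|\le\frac12$ and $\|A^{-1}T(0,p)\|<\eta/2$. Thus
$g\mapsto g-A^{-1}T(g,p)$ is a contraction of the closed $\eta$-ball into its
interior, and $\|(\nabla_gT)^{-1}\|\le2\Lambda$ on this ball. The fixed point
is smooth in $p$ by the usual implicit function theorem. The bounds follow by
differentiating $\nabla_pg=-(\nabla_gT)^{-1}\nabla_pT$.
\end{proof}

We give $W^{1,2}(\partial D)$ the norm
$\|f\|=\sup|f|+\|\partial_\theta f\|_{L^2}$, which makes it a Banach algebra.
In terms of Fourier coefficients, this norm is equivalent to
$(\sum(1+j^2)|\hat f_j|^2)^{1/2}$; in particular the Fourier series of $f$
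converges absolutely. Let $E=W^{1,2}(\partial D,\CC^n)$, regarded as a real
Banach space.

\begin{lem}\label{lem:comp}
Let $a$ be smooth on $\overline{B_R}\times\partial D$. Then
\[
 N_a(f,s)(\tau)=a(f(\tau),e^{is}\tau)
\]
defines a smooth map $\{f\in E:\|f\|<R\}\times\RR\to W^{1,2}(\partial D)$. Its
$j$-th derivative has norm at most $C(n,j,R)\|a\|_{j+1}$.
\end{lem}

\begin{proof}
Regard $a$ as a function of $(z,\theta)$. The chain rule gives
$\|N_a(f,s)\|\le C\|a\|_1$. For $y=(f,s)$ and a small increment
$v\in E\times\RR$, Taylor's formula at each point of $\partial D$ reads
\[
 N_a(y+v)-N_a(y)-N_{\nabla a}(y)\,v
 =\int_0^1(1-\sigma)\,N_{\nabla^2a}(y+\sigma v)[v,v]\,d\sigma .
\]
By the first estimate, applied to $\nabla^2a$, and the algebra property, the
right side has norm at most $C\|a\|_3\|v\|^2$. So $N_a$ is differentiable, and
its derivative is multiplication by $N_{\nabla a}$. The lemma follows by
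induction on $j$.
\end{proof}

Let $Pv$ denote the harmonic extension to $D$ of a function $v$ on
$\partial D$. For every integer $j\ge0$ there is the classical estimate
\cite[Chapter~II]{GM}
\begin{equation}\label{eq:classical}
 \|Pv\|_{j,\alpha;D}
 +\sup_{\tau\in D}\,(1-|\tau|)^{1-\alpha}|\nabla^{j+1}Pv(\tau)|
 \le C(j,\alpha)\|v\|_{j,\alpha;\partial D}.
\end{equation}
We need a version with parameters; compare \cite[Lemma~2.8]{Yao25}.

\begin{lem}\label{lem:poisson}
Let $Q\subset\RR^N$ be open and convex, and let
$v\in C^\infty(Q\times\partial D)$. Then $Pv\in C^\infty(Q\times\overline D)$
and $\|Pv\|_{k,\alpha;Q\times D}\le
C(N,k,\alpha)\|v\|_{k,\alpha;Q\times\partial D}$.
\end{lem}

\begin{proof}
The operator $P$ commutes with derivatives in $p\in Q$. By
\eqref{eq:classical}, every derivative of $Pv$ is bounded on $Q'\times D$ when
$Q'\Subset Q$, which gives smoothness up to the boundary.

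Now let $\|v\|_{k,\alpha}\le1$. By \eqref{eq:classical}, the derivatives of
$Pv$ up to order $k$ are bounded by $C$, and each
$u=\nabla_p^{k-j}\nabla_\tau^jPv$ is uniformly $\alpha$-H\"older in $\tau$. It
remains to show that $|u(p,\tau)-u(p',\tau)|\le Cd^\alpha$ when
$d=|p-p'|\in(0,1)$. For $j=0$ this is the maximum principle. For $j\ge1$, the
function $\nabla_p^{k-j+1}v(p,\cdot)$ is bounded in
$C^{j-1,\alpha}(\partial D)$, so $|\nabla_pu|\le C(1-|\tau|)^{\alpha-1}$ by
\eqref{eq:classical}. Passing through $\tau'=(1-d)\tau$, we get
\[
 |u(p,\tau)-u(p',\tau)|\le Cd^\alpha+|u(p,\tau')-u(p',\tau')|
 \le Cd^\alpha+Cd\cdot d^{\alpha-1}.\qedhere
\]
\end{proof}

\section{Existence of the Disc Family}\label{sec:discs}

From now on $B$ and $\rho$ are as in Theorem~\ref{thm:ball}. Subtracting an
affine function from $\rho$, we assume $\nabla\rho(0)=0$. Then \eqref{eq:rho}
bounds $\|\nabla\rho\|_{k+2;B}$. The boundary condition of Semmes and
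Donaldson takes the following form in one chart.

\begin{define}\label{def:adapted}
A \emph{disc} is a continuous map $\overline D\to\CC^n$ that is holomorphic in
$D$. A disc $f$ with values in $B$ is \emph{adapted} to
$F\in C^\infty(B\times\partial D,\RR)$ if there is a disc $\xi$ with
\[
 \xi(\tau)=\partial_zF(f(\tau),\tau),\qquad\tau\in\partial D .
\]
\end{define}

\begin{pro}\label{pro:discs}
There are $\delta,C>0$, depending only on $n,k,\lambda,R_0,K$, with the
following property. For each $\psi\in C^\infty(B\times\partial D,\RR)$ with
$\|\psi\|_{k+3}\le1$ there is a smooth map
\[
 f:B_\delta\times(-\delta,\delta)\times\overline D\to B_{R_0/8},\qquad
 (w,t,\tau)\mapsto f_{w,t}(\tau),
\]
such that $f_{w,t}$ is a disc adapted to $F_t=\rho+t\psi$, $f_{w,0}\equiv w$,
and $\|f\|_{k+1}\le C$.
\end{pro}

\begin{proof}
Let $E_+\subset E$ be the closed subspace of series $\sum_{j\ge1}c_j\tau^j$.
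Its elements are boundary values of discs vanishing at $0$. Let
$\Pi:E\to E_+$ be the bounded projection that discards the other Fourier
modes. For $g\in E_+$ and $(w,t,s)\in\CC^n\times\RR\times\RR$, all of norm less
than $R_0/16$, define
\[
 T(g;w,t,s)=\Pi\big[\tau\mapsto
 \partial_{\bar z}F_t(w+g(\tau),e^{is}\tau)\big]\in E_+ .
\]
Since $F_t$ is real, $T(g;w,t,0)=0$ says that
$\partial_zF_t(w+g(\tau),\tau)$ has no negative Fourier modes, that is, that
$w+g$ is adapted to $F_t$.

By Lemma~\ref{lem:comp} with $R=R_0/8$, the map $T$ is smooth and its
derivatives up to order $k+1$ are uniformly bounded. Since $\Pi$ kills
constants, $T(0;w,0,s)=0$. Since $\Pi$ also kills $\bar v$ for $v\in E_+$, the
derivative $A$ of $T$ in $g$ at the origin is
\[
 (Av)_j=\Pi\sum_l\big(\rho_{\bar jl}(0)\,v_l+\rho_{\bar j\bar l}(0)\,\bar v_l\big)
 =\sum_l\rho_{\bar jl}(0)\,v_l .
\]
The complex Hessian of $\rho$ is at least $\lambda/2$ by \eqref{eq:rho}, so
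$\|A^{-1}\|\le2/\lambda$. Lemma~\ref{lem:ift}, with $m=k+1$, gives for
$|w|,|t|,|s|<\delta$ a unique zero $g_{w,t,s}$ of $T$ with norm at most
$\eta$. It is smooth in $(w,t,s)$, with uniformly bounded derivatives up to
order $k+1$. Put $f_{w,t}=w+g_{w,t,0}$. This disc is adapted to $F_t$ and
takes values in $B_{R_0/8}$, and $f_{w,0}\equiv w$ by uniqueness.

It remains to prove regularity in $(w,t,\tau)$ jointly. The rotation
$(S_sg)(\tau)=g(e^{is}\tau)$ is an isometry of $E$ that commutes with $\Pi$,
and
\[
 T(S_sg;w,t,s)=S_sT(g;w,t,0).
\]
By uniqueness $g_{w,t,s}=S_sg_{w,t,0}$. In other words, for each
$\tau_0\in\partial D$,
\[
 f_{w,t}(e^{is}\tau_0)=w+g_{w,t,s}(\tau_0).
\]
Evaluation at $\tau_0$ is a linear map $E\to\CC^n$ of norm one. So the right
side is smooth in $(w,t,s)$, and its derivatives up to order $k+1$ are bounded
independently of $\tau_0$. Thus $f$ is smooth and bounded in $C^{k+1}$ on
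$B_\delta\times(-\delta,\delta)\times\partial D$.

By Lemma~\ref{lem:poisson}, $f$ is smooth for $\tau\in\overline D$ as well.
Its derivatives $\nabla_{w,t}^l\partial_\tau^jf$ are holomorphic in $\tau$,
and on such functions $\partial_\tau=-i\bar\tau\partial_\theta$ along
$\partial D$. The maximum principle therefore extends the $C^{k+1}$ bound to
$\tau\in\overline D$.
\end{proof}

\section{Comparison with the Perron Envelope}\label{sec:barrier}

\begin{pro}\label{pro:barrier}
Assume \eqref{eq:perron} and \eqref{eq:threshold}, and suppose that
\begin{equation}\label{eq:small}
 \Psi\le\frac{\lambda R_0^2}{16},\qquad
 \nabla_z^2\Psi\ge-\frac\lambda2I\qquad\text{on }B\times\partial D .
\end{equation}
Let $f:\overline D\to B_{R_0/8}$ be a disc adapted to $F=\rho+\Psi$, and let
$h$ be the harmonic extension of $\tau\mapsto F(f(\tau),\tau)$. Then
\[
 (\rho+\Phi)(f(\tau),\tau)=h(\tau),\qquad\tau\in D .
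\]
\end{pro}

\begin{proof}
Let $u\in\B_{\Omega,\Psi}$. The function $(\rho+u)(f(\tau),\tau)$ is
subharmonic, and its upper limits on $\partial D$ are at most $h$. Hence it is
at most $h$ in $D$. Taking the supremum over $u$ proves one inequality. The
same argument on $\{x\}\times D$ gives
$-M\le\Phi(x,\cdot)\le P[\Psi(x,\cdot)]$ for each $x\in X$, so $\Psi\ge-M$ on
$X\times\partial D$.

For the other inequality, take $\xi$ from Definition~\ref{def:adapted} and set
\[
 L(z,\tau)=h(\tau)+2\re\big(\xi(\tau)\cdot(z-f(\tau))\big).
\]
This function is pluriharmonic on $B\times D$ and continuous on
$B\times\overline D$. For $\tau\in\partial D$, the function $L(\cdot,\tau)$ is
the first-order Taylor polynomial of $F(\cdot,\tau)$ at $f(\tau)$. Since
$\nabla_z^2F\ge\frac\lambda2I$,
\begin{equation}\label{eq:support}
 L(z,\tau)-\rho(z)\le\Psi(z,\tau)-\frac\lambda4|z-f(\tau)|^2
 \qquad\text{on }B\times\partial D .
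\end{equation}
If $\frac78R_0\le|z|<R_0$, then $|z-f(\tau)|\ge\frac34R_0$, and so
\[
 L(z,\tau)-\rho(z)\le\Big(\frac1{16}-\frac9{64}\Big)\lambda R_0^2
 \le-\frac{\lambda R_0^2}{16}\le-M .
\]
This holds first for $\tau\in\partial D$, and then for $\tau\in\overline D$
because $L(z,\cdot)$ is harmonic. Consequently the function
\[
 u=\begin{cases}\max\{L-\rho,-M\}&\text{on }B\times\overline D,\\
 -M&\text{on }(X\setminus B)\times\overline D\end{cases}
\]
equals $-M$ off the compact set $\overline{B_{7R_0/8}}\times\overline D$. It is
therefore bounded and continuous, and it is $\Omega$-psh on $X\times D$. By
\eqref{eq:support} and $\Psi\ge-M$, it is at most $\Psi$ on
$X\times\partial D$. Thus $u\in\B_{\Omega,\Psi}$, and
$(\rho+\Phi)(f(\tau),\tau)\ge L(f(\tau),\tau)=h(\tau)$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:ball}}

The families in Proposition~\ref{pro:discs} satisfy $f_{w,0}\equiv w$ and are
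uniformly bounded in $C^2$, because $k\ge1$. Hence there is
$\varepsilon\in(0,\delta)$, independent of $\psi$, such that
\begin{equation}\label{eq:close}
 |f_{w,t}(\tau)-w|\le\frac\delta4,\qquad
 \|\nabla_wf_{w,t}(\tau)-I\|\le\frac12\qquad\text{for }0\le t\le\varepsilon .
\end{equation}
Decrease $\varepsilon$ so that
$\|\Psi\|_{k+3;B\times\partial D}\le\varepsilon$ implies \eqref{eq:small}.
Given such a $\Psi$, apply Proposition~\ref{pro:discs} to
$\psi=\Psi/\varepsilon$. Then $F_\varepsilon=\rho+\Psi$.

Put $r=\delta/4$, and let $z\in B_r$, $\tau\in\overline D$ and
$0\le t\le\varepsilon$. By \eqref{eq:close}, the map
$w\mapsto z+w-f_{w,t}(\tau)$ is a contraction of $\overline{B_{\delta/2}}$. So
the equation
\[
 f_{w,t}(\tau)=z
\]
has a unique solution $w=W_t(z,\tau)$ in this ball. Since
$\|(\nabla_wf)^{-1}\|\le2$, the implicit function theorem shows that $W$ is
smooth in $(t,z,\tau)$, up to the boundary, and that $\|W_t\|_{k+1}\le C$.

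Next take harmonic extensions along the discs:
\[
 h_t(w,\cdot)=P\big[F_t(f_{w,t}(\cdot),\cdot)\big],\qquad
 q_t(w,\cdot)=P\big[\psi(f_{w,t}(\cdot),\cdot)\big].
\]
By Lemma~\ref{lem:poisson} and \eqref{eq:chain}, both are smooth in
$(w,t,\tau)$, up to the boundary, and
\begin{equation}\label{eq:q}
 \|q_t\|_{k,\alpha;B_\delta\times D}\le
 C\|\psi\|_{k,\alpha;B\times\partial D}.
\end{equation}
Let $\xi=\xi_{w,t}$ be the disc associated with $f_{w,t}$ by
Definition~\ref{def:adapted}, and let $d$ denote the differential in $(w,t)$
with $\tau$ held fixed. We claim that
\begin{equation}\label{eq:variation}
 dh=2\re(\xi\cdot df)+q\,dt\qquad\text{for all }\tau\in\overline D .
\end{equation}
For $\tau\in\partial D$ this is the chain rule. Evaluated on a fixed real
tangent vector at $(w,t)$, both sides are continuous on $\overline D$ and
harmonic in $D$, because $\xi$ and $df$ are holomorphic in $\tau$. This proves
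the claim.

Now fix $(z,\tau)\in B_r\times D$ and follow the path
$t\mapsto(W_t(z,\tau),t)$. Along it $f_{w,t}(\tau)=z$ is constant, so
\eqref{eq:variation} gives
\[
 \frac{d}{dt}\,h_t(W_t(z,\tau),\tau)=q_t(W_t(z,\tau),\tau).
\]
At $t=0$ the disc is constant, and $h_0(W_0(z,\tau),\tau)=\rho(z)$. At
$t=\varepsilon$, Proposition~\ref{pro:barrier} gives
$h_\varepsilon(W_\varepsilon(z,\tau),\tau)=\rho(z)+\Phi(z,\tau)$. Therefore
\begin{equation}\label{eq:formula}
 \Phi(z,\tau)=\int_0^\varepsilon q_t(W_t(z,\tau),\tau)\,dt .
\end{equation}
The right side is smooth on $B_r\times\overline D$. By \eqref{eq:chain} and
\eqref{eq:q},
\[
 \|\Phi\|_{k,\alpha;B_r\times D}
 \le C\varepsilon\|\psi\|_{k,\alpha;B\times\partial D}
 =C\|\Psi\|_{k,\alpha;B\times\partial D}.
\]
This proves Theorem~\ref{thm:ball}. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Fix $x\in V$ and work in its chart. For each $z_0\in B_{r_x}$, the ball
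$B_{R_0}(z_0)$ lies in $B_{R_x}$, and \eqref{eq:charts} gives \eqref{eq:rho}
on it. Theorem~\ref{thm:ball} applies to all these balls with the same
$\varepsilon$, $r$ and $C$. So $\Phi$ is smooth on each
$B_r(z_0)\times\overline D$, and its $C^{k,\alpha}$ norm there is at most
$C\|\Psi\|_{k,\alpha;U\times\partial D}$. For two points whose space
coordinates are at distance at least $r$, the H\"older quotient is controlled
by the $C^k$ norm. Hence
\[
 \|\Phi\|_{k,\alpha;V_x\times D}\le C\|\Psi\|_{k,\alpha;U\times\partial D},
\]
with $C$ independent of $x$. The sets $V_x$ cover $V$. Since the radius $r$ is
uniform, passing to another chart of the atlas changes the constants only by
factors depending on the chart bounds. We conclude that
$\Phi\in C^\infty(V\times\overline D)$ and
\[
 \|\Phi\|_{C^{k,\alpha}(V\times D)}\le
 C\|\Psi\|_{C^{k,\alpha}(U\times\partial D)},
\]
which implies \eqref{eq:main}. \qed

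\end{document}
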